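\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{rem}{Remark}

\title{\vspace{-0.7cm}Super-exponential growth of the generalized Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coloring each pair of binary strings of length $r$ by their first differing position
gives an $r$-coloring of the complete graph on $2^r$ vertices in which
a clique that uses $q$ colors has at most $2^q$ vertices.
We show that for each fixed $q$, this property can be achieved on $r^{\Omega(r)}$ vertices,
which is optimal up to the constant in the exponent.
Consequently, the Erd\H{o}s--Gy\'arf\'as function $f(n,p,q)$ has order $\log n/\log\log n$
for all fixed $p$ and $2 \le q \le \lceil \log_2 p \rceil$.
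By a theorem of Lee and Tran, this is exactly the range in which the chromatic variant of the function
has order $\log n$.
\end{abstract}

\section{Introduction}

Ramsey's theorem states that if the edges of a large enough complete graph $K_n$ are colored with $r$ colors,
then some $p$ vertices span only one color. Erd\H{o}s and Shelah \cite{Erdos75} asked what happens
when the $p$ vertices are allowed to span a few colors.
For integers $p \ge 3$ and $2 \le q \le \binom{p}{2}$, the {\em generalized Ramsey number} $F(r,p,q)$
is the least $n$ such that in every edge-coloring of $K_n$ with $r$ colors, some $p$ vertices span
fewer than $q$ colors. Its inverse is the {\em Erd\H{o}s--Gy\'arf\'as function} $f(n,p,q)$,
the least $r$ with $F(r,p,q) > n$, named after the authors of its first systematic study \cite{ErGy}.
The case $q=2$ is the multicolor Ramsey number of $K_p$, so the argument of
Erd\H{o}s and Szekeres \cite{ErSz} gives
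\begin{equation} \label{eq:ES}
	F(r,p,q) \le F(r,p,2) \le r^{pr} \qquad \textrm{for all } r \ge 2.
\end{equation}
At the other end, Erd\H{o}s and Gy\'arf\'as showed that $F(r,p,p)$ is polynomial in $r$, and
Conlon, Fox, Lee, and Sudakov \cite{CoFoLeSu1} showed that $F(r,p,p-1)$ is not.

The basic lower bound for small $q$ comes from the {\em binary coloring}.
Its vertex set is $\{0,1\}^r$, and the color of an edge is the first position at which its endpoints differ.
All color classes are bipartite, so a clique that uses $q-1$ colors has at most $2^{q-1}$ vertices. Therefore
\begin{equation} \label{eq:binary}
	F(r,p,q) > 2^r \qquad \textrm{whenever } q \le \lceil \log_2 p \rceil.
\end{equation}

The same bound holds for a variant introduced in \cite{CoFoLeSu}, in which cliques are replaced by
subgraphs of large chromatic number.

\begin{dfn}
Let $F_\chi(r,p,q)$ be the least $n$ such that in every edge-coloring of $K_n$ with $r$ colors,
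the union of some collection of at most $q-1$ color classes has chromatic number at least $p$.
\end{dfn}

This variant is always at most exponential in $r$, because the chromatic number is submultiplicative
under unions. Lee and Tran \cite{LeTr} proved that $F_\chi(r,2^q,q+1) = 2^{o(r)}$ for all $q \ge 2$.
Hence $F_\chi(r,p,q) = 2^{\Theta(r)}$ precisely when $q \le \lceil \log_2 p \rceil$. For the chromatic
problem, the binary coloring thus identifies both the correct range and the correct order of growth.

It is natural to ask which of \eqref{eq:ES} and \eqref{eq:binary} gives the growth of $F(r,p,q)$ itself in
this range. Even the first case, $F(r,3,2)$, was a famous problem of Erd\H{o}s. It was recently settled by
OpenAI \cite{OpenAI}, with the bound $F(r,3,2) \ge (cr^{1/3}/\log r)^r$.
This also handles all $p \ge F(q-1,3,2)$, since a clique of that size with $q-1$ colors contains a
monochromatic triangle. However, this threshold is super-exponential in $q$, whereas
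\eqref{eq:binary} starts at $p = 2^{q-1}+1$.
Steiner \cite{St1,St2} found $r$-colorings on $(\log^{(\ell-1)} r)^{r/3-o(r)}$ vertices with no monochromatic odd
cycle of length at most $2\ell+1$, where $\log^{(j)}$ is the $j$-fold iterated logarithm.
All color classes of such a coloring are bipartite on every set of $2\ell+1$ vertices.
It follows that $F(r,p,q)$ is super-exponential throughout the range of \eqref{eq:binary}, but the resulting bounds
deteriorate rapidly. They are $(\log r)^{r/3-o(r)}$ for $F(r,5,3)$ and
$(\log\log\log r)^{r/3-o(r)}$ for $F(r,9,4)$, and in general they involve $2^{q-2}-1$ logarithms.
Our main result shows that \eqref{eq:ES} gives the true order of growth in the entire range.

\begin{thm} \label{thm:main}
For all fixed $p \ge 3$ and $2 \le q \le \lceil \log_2 p \rceil$, we have $F(r,p,q) = r^{\Theta(r)}$.
Equivalently,
\[
	f(n,p,q) = \Theta\left(\frac{\log n}{\log\log n}\right).
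\]
\end{thm}

More precisely, we prove that for all natural numbers $r$ and $q$,
\begin{equation} \label{eq:main}
	F(r,2^q+1,q+1) > r^{c_q r}, \qquad \textrm{where } c_q = \frac{1}{100(q+1)\log_2(q+1)}.
\end{equation}
Theorem~\ref{thm:main} follows from \eqref{eq:ES} and \eqref{eq:main}, applied with $q-1$ in place of $q$.
For comparison, $F_\chi(r,2^q+1,q+1) = 2^r+1$ when $q$ divides $r$.
So asking that $q$ colors be $2^q$-colorable makes the binary coloring exactly optimal, while
asking that they have clique number at most $2^q$ allows nearly the largest growth that
Ramsey's theorem permits.

We build on the recursive construction of \cite{OpenAI}, in which the edges between two blocks of vertices are colored by
a strategy for a hat guessing game. There are two new ingredients. The first is a strategy of polynomial size
that wins the game, but whose restriction to any $q$ colors is no better than a strategy in which only one side guesses.
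The second is a shattering argument that turns this property into the exact bound $2^q$.
We make no attempt to exclude monochromatic odd cycles other than triangles.

Section~\ref{sec:pre} collects three known lemmas. In Section~\ref{sec:32} we set up the construction and
use it for the known case $q=1$ of \eqref{eq:main}, which shows where the difficulty for larger $q$ lies.
The general case is proved in Section~\ref{sec:q}, and Section~\ref{sec:remark} discusses some open problems.

\medskip

\noindent \textbf{Notation}. We write $[H] = \{1,\ldots,H\}$. For a finite set $I$, the set of vectors
$x = (x_c)_{c \in I}$ with entries in $[H]$ is denoted by $[H]^I$, and $x|_{I'}$ is the restriction of $x$ to $I' \subseteq I$.
Logarithms are natural unless a base is given.

\section{Preliminaries} \label{sec:pre}

A family $\mathcal{F}$ {\em shatters} a set $T$ if every subset of $T$ has the form $F \cap T$ with
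$F \in \mathcal{F}$. We need Pajor's form \cite{Pajor} of the Sauer--Shelah lemma.

\begin{lem} \label{lem:pajor}
Every family $\mathcal{F}$ of subsets of a finite set $S$ shatters at least $|\mathcal{F}|$ subsets of $S$.
\end{lem}
\begin{proof}
We use induction on $|S|$, the case $S = \emptyset$ being clear. Fix $c \in S$, and let
$\mathcal{F}_0 = \{F \in \mathcal{F} : c \notin F\}$ and
$\mathcal{F}_1 = \{F \setminus \{c\} : c \in F \in \mathcal{F}\}$.
If $T \subseteq S \setminus \{c\}$ is shattered by one of these two families, then $\mathcal{F}$ shatters $T$.
If it is shattered by both, then $\mathcal{F}$ also shatters $T \cup \{c\}$.
Hence $\mathcal{F}$ shatters at least $|\mathcal{F}_0| + |\mathcal{F}_1| = |\mathcal{F}|$ sets.
\end{proof}

We say that two vectors in $[H]^m$ {\em miss} each other if they differ in every coordinate.
The next lemma is a form of the saturated matrices used by Alon, Ben-Eliezer, Shangguan, and Tamo \cite{ABST}
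for hat guessing on complete bipartite graphs. We have traded the best parameters for simple ones.
What matters is that the bound $2H^2$ does not depend on $J$.

\begin{lem} \label{lem:miss}
Let $H \ge 2$, let $J$ be a non-empty finite set, and let $m = 2H^2|J|$.
There exists a map $\phi : [H]^J \to [H]^m$ such that for every $\xi \in [H]^m$,
fewer than $2H^2$ vectors $y \in [H]^J$ have the property that $\phi(y)$ misses $\xi$.
\end{lem}
\begin{proof}
Choose the values of $\phi$ independently and uniformly at random. For fixed $\xi$ and $y$, the probability
that $\phi(y)$ misses $\xi$ is $(1-1/H)^m \le e^{-m/H}$. By the union bound over $\xi$ and over
all sets of $2H^2$ vectors $y$, the probability that $\phi$ fails is at most
\[
	H^m \left(H^{|J|} e^{-m/H}\right)^{2H^2} = \left(He^{-H}\right)^{2m} < 1. \qedhere
\]
\end{proof}

The last lemma is the Gilbert--Varshamov bound.

\begin{lem} \label{lem:palettes}
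For all natural numbers $s$ and $h$, every set $D$ of size $2sh$ has a family $\mathcal{P}(D)$ of at least $(h/4)^s$
subsets of size $2s$ such that $|P \setminus Q| \ge s$ for all distinct $P, Q \in \mathcal{P}(D)$.
\end{lem}
\begin{proof}
Split $D$ into $2s$ parts of size $h$, and consider the $h^{2s}$ sets that contain one element from each part.
For each such $P$, at most $2^{2s}h^s$ such sets $Q$ satisfy $|P \setminus Q| < s$.
A greedy choice gives the family.
\end{proof}

\section{Lower bound on $F(r,3,2)$} \label{sec:32}

This section recasts the construction of \cite{OpenAI} in the form that we need.
A vertex is a vector that assigns a label in $[H]$ to each color, and two vertices with the same label for
a color $c$ are never joined in color $c$. The edges are colored using a map $\psi$ that
looks at some labels of each endpoint. The following definition isolates what we require of $\psi$.

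\begin{dfn}
Let $A \subseteq [H]^I$ be non-empty. A set $T \subseteq I$ {\em covers} $A$ if there exists $g \in [H]^T$ such that
every $x \in A$ satisfies $x_c = g_c$ for at least one $c \in T$.

Let $I$ and $J$ be disjoint finite sets. A map $\psi : [H]^I \times [H]^J \to I \cup J$ is a {\em $(q,H)$-rule} if
the following holds for all non-empty $A \subseteq [H]^I$ and $B \subseteq [H]^J$, and all $S \subseteq I \cup J$ with $|S| \le q$:
if $\psi(A \times B) \subseteq S$, then $S \cap I$ covers $A$ or $S \cap J$ covers $B$.
The {\em size} of the rule is $\max(|I|,|J|)$.
\end{dfn}

One should think of $g$ as a single guess that works for all members of $A$.
The empty set covers nothing, and a superset of a set that covers $A$ also covers $A$.

\medskip

\noindent {\bf The construction}. Let $\psi$ be a $(q,H)$-rule of size at most $s$, and let $C$ be a set of $2sH$ colors.
For $v \in [H]^C$ and $j \in [H]$, the {\em $j$-th palette} of $v$ is $P_j(v) = \{c \in C : v_c = j\}$.
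Fix the families given by Lemma~\ref{lem:palettes}, and let $V$ be the set of all $v \in [H]^C$ such that
\[
	P_j(v) \in \mathcal{P}\Big(C \setminus \big(P_1(v) \cup \cdots \cup P_{j-1}(v)\big)\Big)
	\qquad \textrm{for all } j \in [H].
\]
Choosing the palettes one at a time, we see that
\begin{equation} \label{eq:size}
	|V| \ge \prod_{h=1}^H \left(\frac{h}{4}\right)^s \ge \left(\frac{H}{4e}\right)^{sH}.
\end{equation}
For each unordered pair of $2s$-element subsets $P, Q \subseteq C$ with $|P \setminus Q| \ge s$, fix an ordering
$(P,Q)$ of the pair, an identification of $I$ with a subset of $Q \setminus P$, and an identification of $J$ with a subset of $P \setminus Q$.
Given two distinct vertices of $V$, let $j$ be the first index at which their palettes differ.
Name the vertices $u$ and $v$ so that $(P_j(u), P_j(v))$ is in the fixed order,
and give the edge $uv$ the color $\psi(u|_I, v|_J)$, using the identifications for this pair of palettes.

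A {\em $j$-block} is a maximal subset of $V$ whose members have the same first $j$ palettes. In particular,
$V$ is the only $0$-block. We record two properties of the coloring.

\begin{lem} \label{lem:blocks}
Let $U$ and $U'$ be distinct $j$-blocks contained in the same $(j-1)$-block, with $j$-th palettes $P$ and $Q$, respectively.
\begin{itemize}
\item[(i)] The color of each edge between $U$ and $U'$ lies in exactly one of $P$ and $Q$.
\item[(ii)] Let $X \subseteq U$ and $X' \subseteq U'$ be non-empty, and suppose that the colors of all edges between them lie in
a set $S$ with $|S| \le q$. Then $S \cap (Q \setminus P)$ covers $X$, or $S \cap (P \setminus Q)$ covers $X'$.
\end{itemize}
\end{lem}
\begin{proof}
Both statements are symmetric, so we may assume that $(P,Q)$ is in the fixed order.
Part (i) holds since $I \subseteq Q \setminus P$ and $J \subseteq P \setminus Q$.
For (ii), apply the definition of a rule to $A = \{u|_I : u \in X\}$, $B = \{v|_J : v \in X'\}$, and $S \cap (I \cup J)$.
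\end{proof}

The case $q=1$ now takes only a few lines.

\begin{thm}[\cite{OpenAI}] \label{thm:triangle}
$F(r,3,2) \ge r^{\Omega(r)}$.
\end{thm}
\begin{proof}
Let $J = \{c_1, \ldots, c_{2H^2}\}$, let $\phi$ and $m = 4H^4$ be as in Lemma~\ref{lem:miss}, and let $I = [m]$.
For $x \in [H]^I$, list the vectors $y^1, y^2, \ldots$ whose images under $\phi$ miss $x$, and put $\psi(x,y^i) = c_i$.
For every other $y$, let $\psi(x,y)$ be some $l \in I$ with $x_l = \phi(y)_l$.
If $\psi$ is constant on $A \times B$ with value $l \in I$, then all members of $A$ agree in coordinate $l$.
If it is constant with value $c_i$, then $|B| = 1$. Hence $\psi$ is a $(1,H)$-rule.

Suppose that the resulting coloring has a triangle of color $c$, and let $j$ be the first index such that
the triangle is not contained in a $j$-block. By Lemma~\ref{lem:blocks}(i), it cannot meet three $j$-blocks.
So it has two vertices $u,u'$ in a block with $j$-th palette $P$, and its third vertex $v$ in another block.
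Applying Lemma~\ref{lem:blocks}(i) to the edge $uu'$ shows that $u_c \neq u'_c$. Thus $\{c\}$ does not cover $\{u,u'\}$,
and $c \notin P$. This contradicts Lemma~\ref{lem:blocks}(ii) for $X = \{u,u'\}$, $X' = \{v\}$, and $S = \{c\}$.
Taking $s = 4H^4$ and $H = \lfloor (r/8)^{1/5} \rfloor$ in \eqref{eq:size} completes the proof.
\end{proof}

\begin{rem}
Nothing in this argument prevents a two-colored $K_5$. Let $uu'$ be a blue edge in one block and $vv'$ a red edge in another.
Suppose that $uv, u'v'$ are red and $uv', u'v$ are blue. A vertex in a third block that is joined to $u,u'$ in red and to $v,v'$
in blue then completes a $K_5$ consisting of two monochromatic $5$-cycles. A $(2,H)$-rule forbids the configuration on
$u,u',v,v'$, but the rule above has no reason to. The task is to forbid all configurations of this kind
on at most $q$ colors, while keeping the size of the rule polynomial in $H$.
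\end{rem}

\section{Lower bound on $F(r,2^q+1,q+1)$} \label{sec:q}

From now on, $q \ge 1$ is an arbitrary integer, and $K = (q+1)\log_2(q+1)$. Note that $K \ge 2$.

\subsection{Locally ordered words}

Our rule will use the colors in an order that depends on $x$. We want these orders to be compatible on
every set of $q$ colors, but far from compatible globally.

A {\em word} over an alphabet $\Sigma$ is a sequence of distinct letters of $\Sigma$.
A sequence of letters, possibly with repetitions, {\em contains} a word if the word is one of its
(not necessarily consecutive) subsequences. The following lemma uses the familiar iterated blow-up
of a directed cycle of length $q+1$.

\begin{lem} \label{lem:words}
For every $d \ge 0$, there exist an alphabet $\Sigma_d$ of size $(q+1)^d$ and a family $\mathcal{W}_d$ of words over $\Sigma_d$
with the following properties.
\begin{itemize}
\item[(i)] Every set $\Lambda$ of at most $q$ letters has a linear order such that in each word of $\mathcal{W}_d$,
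the letters from $\Lambda$ appear in increasing order.
\item[(ii)] Every sequence that contains all words of $\mathcal{W}_d$ has length at least $(q+2)^d$.
\end{itemize}
\end{lem}
\begin{proof}
For $d=0$, take one letter and the word consisting of that letter. For $d \ge 1$, let
$\Sigma_d = \mathbb{Z}_{q+1} \times \Sigma_{d-1}$. For $z \in \mathbb{Z}_{q+1}$ and $w \in \mathcal{W}_{d-1}$, let $w^z$ be the word
obtained from $w$ by replacing each letter $a$ with $(z,a)$. Let $\mathcal{W}_d$ consist of all concatenations
$v^z w^{z+1}$, where $z \in \mathbb{Z}_{q+1}$ and $v,w \in \mathcal{W}_{d-1}$. We verify both properties by induction.

For (i), some $z_0$ is not the first coordinate of any letter in $\Lambda$. Order the letters of $\Lambda$ by their first coordinates,
according to $z_0+1 < z_0+2 < \cdots < z_0+q$, and order letters with the same first coordinate by the inductive hypothesis.
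If a word $v^zw^{z+1}$ has letters of $\Lambda$ in both halves, then $z, z+1 \neq z_0$, and so $z$ precedes $z+1$. This proves (i).

For (ii), consider a sequence that contains all words of $\mathcal{W}_d$. For each $z$, let $t_z$ be the least $t$ such that
the first $t$ terms contain $w^z$ for all $w \in \mathcal{W}_{d-1}$. By induction, at least $(q+2)^{d-1}$ of the first
$t_z$ terms have first coordinate $z$. Now choose $z$ with $t_z$ maximal, and choose $v \in \mathcal{W}_{d-1}$ such that
the first $t_z-1$ terms do not contain $v^z$. The sequence contains $v^zw^{z+1}$ for all $w \in \mathcal{W}_{d-1}$, so
the terms after position $t_z$ contain all the words $w^{z+1}$. As $t_z \ge t_{z+1}$, this gives another $(q+2)^{d-1}$ terms
with first coordinate $z+1$. The total length is therefore at least $(q+1)(q+2)^{d-1} + (q+2)^{d-1} = (q+2)^d$.
\end{proof}

\subsection{Rules of polynomial size}

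The next lemma is the main step of the proof. Property (ii) of Lemma~\ref{lem:words} allows us to color all pairs,
and property (i) shows that the result is a rule.

\begin{lem} \label{lem:rule}
If $H \ge 2$ is a power of two, then there exists a $(q,H)$-rule of size at most $H^{6K+3}$.
\end{lem}
\begin{proof}
Write $H = 2^k$ and let $d = (q+1)(2k+1)$. Let $\Sigma = \Sigma_d$ and $\mathcal{W} = \mathcal{W}_d$ be given by Lemma~\ref{lem:words},
and let $M = |\Sigma| = 2^{K(2k+1)} \le H^{3K}$. Since $(1+\frac{1}{q+1})^{q+1} > 2$, we have
\begin{equation} \label{eq:long}
	(q+2)^d > 2^{2k+1}(q+1)^d = 2H^2M.
\end{equation}
Put $J = \Sigma$, let $\phi$ and $m = 2H^2M$ be as in Lemma~\ref{lem:miss}, and put $I = \Sigma \times [m]$.
Then $|J| \le |I| = 2H^2M^2 \le H^{6K+3}$. We call $a$ the {\em letter} of the color $a \in J$, and also
of each color $(a,l) \in I$. Fix an arbitrary linear order on $[H]^J$.

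\medskip

\noindent {\bf Step 1}. Definition of $\psi$.

Fix $x \in [H]^I$. For $a \in \Sigma$, let $Y_a$ be the set of $y \in [H]^J$ such that $\phi(y)$ misses
$(x_{(a,1)}, \ldots, x_{(a,m)})$. Then $|Y_a| < 2H^2$. Go through the vectors $y \in [H]^J$ in increasing order, and for each one
write down all letters $a$ with $y \in Y_a$. This produces a sequence of length less than $2H^2M$.
By \eqref{eq:long} and Lemma~\ref{lem:words}(ii), it fails to contain some word $w(x) = a_1a_2\cdots a_h$ of $\mathcal{W}$.

Let $y^1$ be the smallest element of $Y_{a_1}$, let $y^2$ be the smallest element of $Y_{a_2}$ that is larger than $y^1$,
and continue in this way for as long as possible. If all of $y^1, \ldots, y^h$ were defined, then our sequence would contain $w(x)$.
So there is $t \le h$ such that $y^1, \ldots, y^{t-1}$ are defined but $y^t$ is not. Put
\[
	\psi(x,y^i) = a_i \in J \qquad \textrm{for } 1 \le i \le t-1.
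\]
For any other $y$, let $i-1$ be the number of vectors among $y^1, \ldots, y^{t-1}$ that are smaller than $y$.
Then $y \notin Y_{a_i}$, by the minimality of $y^i$ if $i<t$, and by the non-existence of $y^t$ if $i=t$.
Hence $x_{(a_i,l)} = \phi(y)_l$ for some $l \in [m]$. Choose such an $l$ and put $\psi(x,y) = (a_i,l) \in I$.

The map $\psi$ has the following two properties.
\begin{itemize}
\item[(a)] If $\psi(x,y) = (a,l) \in I$, then $x_{(a,l)} = \phi(y)_l$.
\item[(b)] The letter of $\psi(x,y)$ always occurs in $w(x)$. If $y < y'$, then the letter of $\psi(x,y')$ occurs in $w(x)$ no earlier than
the letter of $\psi(x,y)$, and it occurs strictly later if $\psi(x,y) \in J$.
\end{itemize}

\noindent {\bf Step 2}. The map $\psi$ is a $(q,H)$-rule.

Suppose that $A$ and $B$ are non-empty, $\psi(A \times B) \subseteq S$, and $|S| \le q$.
Let $b_1 < \cdots < b_\ell$ be the letters of the colors in $S$, ordered as in Lemma~\ref{lem:words}(i).
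We define elements $z_1 \le z_2 \le \cdots \le z_{\ell+1}$ of $B$ as follows. Let $z_1$ be the smallest element of $B$.
If $b_i \in S \cap J$, then let $z_{i+1}$ be the next element of $B$ after $z_i$. Otherwise, let $z_{i+1} = z_i$.

Suppose first that this process breaks down, because $b_i \in S \cap J$ and $z_i$ is the largest element of $B$.
Then every element of $B$ is equal to $z_{i'}$ for some $i' \le i$ with $b_{i'} \in S \cap J$.
Letting $g_{b_{i'}}$ be the entry of $z_{i'}$ in coordinate $b_{i'}$, we see that $S \cap J$ covers $B$.

Now suppose that $z_1, \ldots, z_{\ell+1}$ are all defined. We claim that $S \cap I$ covers $A$, with the guess
\[
	g_{(b_i,l)} = \phi(z_i)_l \qquad \textrm{for } (b_i,l) \in S \cap I.
\]
Fix $x \in A$. For $i \in [\ell+1]$, define $n_i \in [\ell]$ so that $b_{n_i}$ is the letter of $\psi(x,z_i)$.
By (b) and the choice of the order on the letters, $n_1 \le n_2 \le \cdots \le n_{\ell+1}$.
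Since $n_1 \ge 1$ and $n_{\ell+1} < \ell+1$, there is $i \in [\ell]$ with $n_i \ge i$ and $n_{i+1} < i+1$.
Thus $n_i = n_{i+1} = i$. If $\psi(x,z_i)$ were the color $b_i \in J$, then $b_i \in S \cap J$ and $z_{i+1} > z_i$,
and (b) would give $n_{i+1} > n_i$. Therefore $\psi(x,z_i) = (b_i,l)$ for some $l$. This color belongs to $S \cap I$,
and (a) gives $x_{(b_i,l)} = \phi(z_i)_l = g_{(b_i,l)}$, as claimed.
\end{proof}

\subsection{Recursion}

It remains to show that a $(q,H)$-rule produces a coloring with no large $q$-colored cliques.
The statement that survives induction over the blocks is that a clique has at least as many
non-covering sets of colors as it has vertices.

\begin{lem} \label{lem:count}
Consider the coloring of $V$ obtained from a $(q,H)$-rule as in Section~\ref{sec:32}. Let $S \subseteq C$ satisfy $|S| \le q$, and
let $X \subseteq V$ be a non-empty set all of whose edges have colors in $S$. Then at least $|X|$ subsets of $S$ do not cover $X$.
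In particular, $|X| \le 2^{|S|}$.
\end{lem}
\begin{proof}
For non-empty $X' \subseteq X$, let $\mathcal{N}(X')$ be the family of subsets of $S$ that do not cover $X'$.
This family is closed under taking subsets. We use induction on $|X|$.
If $|X| = 1$, then the lemma holds since $\emptyset \in \mathcal{N}(X)$.

Suppose that $|X| \ge 2$, and let $j$ be the first index such that $X$ is not contained in a $j$-block.
The $j$-blocks partition $X$ into non-empty sets $X_1, \ldots, X_k$ with $k \ge 2$. Let $D_i$ be the intersection of $S$ with the
common $j$-th palette of the members of $X_i$. Thus for $u \in X_i$ and $c \in S$,
\begin{equation} \label{eq:label}
	u_c = j \quad \textrm{if and only if} \quad c \in D_i.
\end{equation}
Each color in $D_i$ covers $X_i$ on its own, so all members of $\mathcal{N}(X_i)$ are disjoint from $D_i$. Define
\[
	\mathcal{F} = \big\{ D_i \cup T \,:\, i \in [k],\ T \in \mathcal{N}(X_i) \big\}.
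\]

We first show that distinct pairs $(i,T)$ give distinct members of $\mathcal{F}$. For a fixed $i$, this holds because $T \cap D_i = \emptyset$.
Suppose that $D_i \cup T = D_{i'} \cup T'$, where $i \neq i'$, $T \in \mathcal{N}(X_i)$, and $T' \in \mathcal{N}(X_{i'})$.
Then $D_{i'} \setminus D_i \subseteq T$ and $D_i \setminus D_{i'} \subseteq T'$. Hence $D_{i'} \setminus D_i$ does not cover $X_i$, and
$D_i \setminus D_{i'}$ does not cover $X_{i'}$. This contradicts Lemma~\ref{lem:blocks}(ii).
By the inductive hypothesis, it follows that
\[
	|\mathcal{F}| = \sum_{i=1}^k |\mathcal{N}(X_i)| \ge \sum_{i=1}^k |X_i| = |X|.
\]

By Lemma~\ref{lem:pajor}, it now suffices to show that every set $R \subseteq S$ shattered by $\mathcal{F}$ belongs to $\mathcal{N}(X)$.
Let $g \in [H]^R$ be arbitrary, and let $R' = \{c \in R : g_c \neq j\}$. Since $R$ is shattered, there exist $i \in [k]$ and
$T \in \mathcal{N}(X_i)$ with $(D_i \cup T) \cap R = R'$. The set $R' \setminus D_i$ is contained in $T$, so it does not cover $X_i$.
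Therefore some $u \in X_i$ satisfies $u_c \neq g_c$ for all $c \in R' \setminus D_i$.
The remaining colors of $R$ are handled by \eqref{eq:label}. If $c \in R' \cap D_i$, then $u_c = j \neq g_c$.
If $c \in R \setminus R'$, then $c \notin D_i$, and so $u_c \neq j = g_c$.
Hence $u$ differs from $g$ in every coordinate of $R$. As $g$ was arbitrary, $R$ does not cover $X$.
\end{proof}

We can now prove \eqref{eq:main}, and with it Theorem~\ref{thm:main}.

\begin{thm} \label{thm:general}
For all natural numbers $r$ and $q$, there is an edge-coloring of a complete graph on at least $r^{r/(100K)}$ vertices
with at most $r$ colors in which, for each $j \le q$, every clique that uses $j$ colors has at most $2^j$ vertices.
\end{thm}
\begin{proof}
Let $\rho = r^{1/(9K)}$. If $\rho \le 22^2$, then $r^{1/(100K)} = \rho^{0.09} < 2$, and the binary coloring suffices.
Otherwise, let $H$ be the largest power of two not exceeding $\rho$, and let $s = \lfloor r/(2H) \rfloor$.
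As $K \ge 2$, we have $r \ge H^{9K} \ge 2H \cdot H^{6K+3}$. Hence the $(q,H)$-rule of Lemma~\ref{lem:rule} has size at most $s$,
and $sH \ge r/4$. The construction of Section~\ref{sec:32} uses at most $2sH \le r$ colors, and by Lemma~\ref{lem:count} it has the required property.
Finally, $H/(4e) \ge \rho/22 \ge \rho^{1/2}$, so \eqref{eq:size} gives
\[
	|V| \ge \rho^{r/8} = r^{r/(72K)} \ge r^{r/(100K)}. \qedhere
\]
\end{proof}

\section{Remarks} \label{sec:remark}

Theorem~\ref{thm:general} allows $q$ to grow with $r$, and it remains super-exponential as long as
$q = o(\log r/\log\log r)$. Our results say nothing about $q > \lceil \log_2 p \rceil$ in Theorem~\ref{thm:main}.
For $p=4$ the range cannot be extended, since Fox and Sudakov \cite{FoSu} proved that $F(r,4,3) \le 2^{O(r)}$.

We have not determined the constant in the exponent of $F(r,p,q)$, which is not known even for triangles.
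Our constant $c_q$ tends to zero because the alphabet in Lemma~\ref{lem:words} must grow with $q$
in order to satisfy \eqref{eq:long}. We do not know whether such a decay is necessary.

\begin{ques}
Is there an absolute constant $c>0$ such that for every fixed $q$, we have $F(r,2^q+1,q+1) \ge r^{cr}$ for all large $r$?
\end{ques}

Forbidding short monochromatic odd cycles is a stronger requirement than the one in Theorem~\ref{thm:general}.
It forces the union of $q$ color classes to be $2^q$-colorable on every small set of vertices, whereas we only bound the clique number.
Our argument does not seem to extend to this setting, and it would be interesting to decide whether the
Ramsey number of the $5$-cycle in $r$ colors is $r^{\Theta(r)}$. A negative answer would show that
Theorem~\ref{thm:main} cannot be obtained from odd cycles when $(p,q) = (5,3)$.

\end{document}
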